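\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{lem}{Lemma}[section]

\newcommand{\C}{\mathbb C}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\oD}{\overline D}

\title{The optimal rate of convergence for the zeros\\ of the derivatives of random polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P_n$ be a polynomial with $n$ independent roots drawn from an arbitrary law $\mu$ on the unit disk. We prove that, with high probability, the Wasserstein distance between the zeros of $P_n$ and those of $P_n^{(k)}$ is $O((k/n)^{1-\gamma-\eps})$, uniformly in $\mu$ and in $1\le k<n$. Here $\gamma$ is the Carleson--Jones constant, which governs the coefficients of bounded univalent functions. The exponent $1-\gamma$ is optimal, and the current bounds on $\gamma$ place it between $3/4$ and $0.77$. This answers, for all compactly supported laws and all orders of differentiation, a question of Angst, Malicet and Poly. The estimate follows from a sharp inequality for deterministic polynomials.
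\end{abstract}

\section{Introduction and main result}

Let $\mu$ be a probability measure on $\C$, let $(Z_i)_{i\ge1}$ be independent random variables with law $\mu$, and set
\[
P_n(z):=\prod_{i=1}^n(z-Z_i).
\]
For a polynomial $P$, we write $\mu_P$ for the uniform probability measure on its zeros, counted with multiplicity. For $1\le k<n$, we abbreviate
\[
\mu_n:=\mu_{P_n},\qquad \nu_{n,k}:=\mu_{P_n^{(k)}}.
\]
Pemantle and Rivin \cite{PR} conjectured that $\nu_{n,1}$ converges to $\mu$. Kabluchko \cite{Kab} proved this in probability, and Angst, Malicet and Poly \cite{AMP} proved it almost surely. Fixed and growing orders $k$ were then treated in \cite{BLR,MV1,MV2,ANP}. When $k/n\to t>0$ the limit changes, see \cite{OR,Jal} for rotationally invariant laws. The sublinear range was recently settled by Zhu.

\begin{thm}[Theorem 1.1 of \cite{Zhu}]\label{thm.zhu}
For every $\mu$ and every sequence $k_n=o(n)$, the measures $\nu_{n,k_n}$ converge weakly to $\mu$ almost surely.
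\end{thm}

This statement does not say how far the zeros move. The speed of convergence of $\mu_n-\nu_{n,1}$, together with the fluctuations, is one of the problems that close \cite{AMP}, and a similar question is asked in \cite{BLR}. We measure it with the Wasserstein distance
\[
\W(\mu,\nu):=\sup\Big\{\int\varphi\,d\mu-\int\varphi\,d\nu \;:\; \varphi \text{ is $1$-Lipschitz}\Big\}.
\]
The closest earlier result is due to O'Rourke and Williams \cite{OW}. For a compactly supported law with a bounded density, and under an additional assumption such as a bound on the small values of its Cauchy transform, they obtain $\W(\mu_n,\nu_{n,1})=O((\log n)^9/n)$ with probability tending to one. One could therefore expect a general bound of order $k/n$, up to logarithms. This turns out to be false, and the correct exponent comes from conformal mapping.

Let $\Sigma$ be the class of univalent functions $f(w)=w+b_0+b_1w^{-1}+\cdots$ on $\{|w|>1\}$, and define
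\begin{equation}\label{eq.gamma}
\mathcal L(h):=\sup_{f\in\Sigma}\ \mathrm{length}\, f(\{|w|=e^h\}),\qquad
\gamma:=\limsup_{h\to0}\frac{\log\mathcal L(h)}{\log(1/h)}.
\end{equation}
Carleson and Jones \cite{CJ} showed that $\gamma-1$ is also the best power of $n$ bounding the $n$-th coefficient of a bounded univalent function. The number $\gamma$ is the value at $1$ of the universal integral means spectrum, see \cite{CJ,Mak} for the equivalence of the definitions. It is known that $\gamma>0.23$ \cite{BS10} and $\gamma\le0.46$ \cite{HS}, and the recent preprint \cite[Theorem 1.1]{BIPS} gives $\gamma<1/4$. Our proofs only use the definition \eqref{eq.gamma}.

\begin{thm}\label{thm.main}
For every $\eps>0$, there is a constant $C_\eps$ such that, for every probability measure $\mu$ on the closed unit disk and all $1\le k<n$,
\[
\W(\mu_n,\nu_{n,k})\le C_\eps\Big(\frac kn\Big)^{1-\gamma-\eps}
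\]
with probability at least $1-n^{-3}e^{-k}$. In particular, almost surely, for $n$ large enough this inequality holds for all $k$ simultaneously.
\end{thm}

\begin{rmk}
By scaling, the theorem covers every compactly supported law, and for such laws it contains Theorem \ref{thm.zhu}. Combined with \cite{BIPS}, it gives $\W(\mu_n,\nu_{n,k})\le C(k/n)^{3/4}$ with an absolute constant. It also identifies the fluctuations. If $k\le n^a$ with $a<\frac{1-2\gamma}{2-2\gamma}$, which allows $a=1/3$ by \cite{BIPS}, then $\sqrt n\,\W(\mu_n,\nu_{n,k})\to0$ almost surely. Hence, for every real Lipschitz function $\varphi$,
\[
\sqrt n\Big(\int\varphi\,d\nu_{n,k}-\int\varphi\,d\mu\Big)\xrightarrow[n\to+\infty]{d}\mathcal N\big(0,\mathrm{var}_\mu(\varphi)\big).
\]
\end{rmk}

The example $z^n-1$ shows that no such bound holds for all polynomials. The randomness is only used to exclude this kind of behavior, where $P^{(k)}/P$ is extremely small on a disk.

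\begin{defn}\label{def.nd}
Let $P$ have degree $n$ and all its roots in the closed unit disk, let $1\le k<n$ and $K\ge1+\log(n/k)$. We call $P$ $(k,K)$-non-degenerate if, on every disk of radius at least $(k/n)^2$ contained in $\{|z|<7\}$, the mean value of $\big|\log|P^{(k)}/(k!\,P)|\big|$ is at most $Kk$.
\end{defn}

\begin{thm}\label{thm.det}
For every $\eps>0$, there is a constant $C_\eps$ such that every $(k,K)$-non-degenerate polynomial $P$ of degree $n$ satisfies
\[
\W(\mu_P,\mu_{P^{(k)}})\le C_\eps\,K\Big(\frac kn\Big)^{1-\gamma-\eps}.
\]
\end{thm}

In both theorems, $\gamma$ cannot be replaced by a smaller number.

\begin{thm}\label{thm.opt}
Let $\eps>0$.
\begin{enumerate}
\item There are arbitrarily small $t>0$, and for each of them a finitely supported law $\mu$ on the unit disk, such that the inequality $\W(\mu_n,\nu_{n,\lfloor tn\rfloor})\ge t^{1-\gamma+\eps}$ holds with probability at least $1/2$ for each $n\ge t^{-3}$, and almost surely for $n$ large enough.
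\item For every fixed $k\ge1$, there are polynomials $P$ of arbitrarily large degree $n$ which are $(k,K)$-non-degenerate with $K=O(\log^2n)$ and satisfy $\W(\mu_P,\mu_{P^{(k)}})\ge n^{\gamma-1-\eps}$.
\end{enumerate}
\end{thm}

Our approach is electrostatic. A root which feels a field of size $\lambda$ from the other roots should move by about $k/\lambda$ under $k$ differentiations. The question is thus how much charge can sit where the field is weak. To answer it, we deform the plane quasiconformally so that the relevant equipotentials are pushed close to a single continuum, and we bound the relevant sum by the length of a Green line of this continuum. The deformation is the \textit{wringing} of Branner and Hubbard \cite{BH}. The idea of combining it with the maximum principle comes from Binder, Makarov and Smirnov \cite{BMS}, who used it for harmonic measure on Julia sets. See also \cite{BS05} for another extremal problem on polynomials governed by $\gamma$. A stopping time argument then converts this bound into a transport estimate.\\

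Section \ref{sec.standard} collects two standard facts and Section \ref{sec.packing} contains the electrostatic estimate. Section \ref{sec.local} describes the motion of the roots in a strong field, and Theorem \ref{thm.det} is deduced in Section \ref{sec.det}. Section \ref{sec.anti} shows that random polynomials are non-degenerate, which gives Theorem \ref{thm.main}. Theorem \ref{thm.opt} is proved in Section \ref{sec.opt}.\\

The following notations are used throughout.
\begin{itemize}
\item $D(a,r)$ and $\oD(a,r)$ are the open and closed disks, and $\oD:=\oD(0,1)$.
\item For a disk $b$, $\|g\|_b$ is the supremum of $|g|$ on $b$, and $\langle g\rangle_b$ is the mean of $g$ for the area measure.
\item $X\lesssim Y$ means $X\le CY$, and $X\asymp Y$ means $X\lesssim Y\lesssim X$. The constants are absolute, except that they may depend on $\eps$ in estimates that involve it and in Section \ref{sec.det}.
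\item When $P$, $n$ and $k$ are given, we set $h:=k/n$, $\ell:=\log(1/h)$ and $v:=\log|P^{(k)}/(k!\,P)|$.
\end{itemize}

\section{Proof of the main result}

By the Gauss--Lucas theorem, all the measures in Theorems \ref{thm.main} and \ref{thm.det} live on $\oD$, so their distance is at most $2$. We may therefore assume that $h$ is smaller than a constant depending only on $\eps$.

\subsection{Two standard estimates}\label{sec.standard}

\begin{lem}\label{lem.holo}
Let $g$ be holomorphic on $D(y,4\rho)$ with $M:=\|g\|_{D(y,\rho)}>0$, and suppose that $|g|\le e^AM$ on $D(y,4\rho)$, where $A\ge1$. Then
\begin{enumerate}
\item $\langle|\log(|g|/M)|\rangle_{D(y,\rho)}\lesssim A$;
\item $\|g'\|_{D(y,\rho)}\lesssim AM/\rho$;
\item there are $O(A)$ zeros $w_i$ of $g$ such that $|g'/g-\sum_i(z-w_i)^{-1}|\lesssim A/\rho$ on $D(y,\rho)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $z_*\in\oD(y,\rho)$ satisfy $|g(z_*)|=M$. The first point is the sub-mean inequality on $D(z_*,2\rho)$. The three circles theorem gives $|g|\lesssim M$ on $D(y,\rho+\rho/A)$, and the second point follows from Cauchy's estimate. The third is Landau's lemma on $D(z_*,3\rho)$, that is, Jensen's formula followed by the Borel--Carath\'eodory inequality, see \cite[\S3.9]{Tit}.
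\end{proof}

\begin{lem}\label{lem.poly}
Let $p(z)=\prod_i(z-a_i)$, $y\in\C$ and $\rho>0$, and set
\[
\Pi:=\prod_i(\rho+|y-a_i|),\qquad \theta:=\sum_i\frac{\rho}{\rho+|y-a_i|}.
\]
Then $\prod_i(\rho+|z-a_i|)\le\Pi e^{5\theta}$ on $D(y,5\rho)$, and $\langle|\log(|p|/\Pi)|\rangle_{D(y,\rho)}\lesssim\theta$. In particular, $\|p\|_{D(y,\rho)}\ge\Pi e^{-C\theta}$.
\end{lem}

\begin{proof}
It suffices to treat one factor $z-a$, for which the first bound is the triangle inequality. If $|y-a|\ge3\rho$, then $|p|/\Pi$ lies between $1-2\theta\ge1/2$ and $1$ on $D(y,\rho)$. Otherwise, $\theta\ge1/4$ and the mean is $O(1)$.
\end{proof}

\subsection{A packing estimate for point charges}\label{sec.packing}

The constant $\gamma$ enters through the next statement. It bounds the total size of the disks in which a charge dominates the field of all the others.

\begin{prop}\label{prop.packing}
Let $\sum_im_i\delta_{a_i}$ be a probability measure with finitely many distinct atoms in $\oD(0,6)$, and let $0<h\le1/2$. Let $I$ be a set of indices and suppose that, for each $j\in I$, we have $m_j\ge h$ and there is $s_j\in(0,1]$ such that $\oD(a_j,s_j)$ contains no other atom and
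\[
\Big|\sum_{i\ne j}\frac{m_i}{z-a_i}\Big|\le\frac{m_j}{s_j}\quad\text{on }\oD(a_j,s_j).
\]
Then $\sum_{j\in I}s_j\lesssim h^{-\gamma-\eps}$ for every $\eps>0$.
\end{prop}

\begin{proof}
Set $U(z):=\sum_im_i\log|z-a_i|$ and $U_j(z):=U(z)-m_j\log|z-a_j|$. For $j\in I$, let
\[
c_j:=U_j(a_j)+m_j\log(s_j/e),
\]
and let $\Omega_j$ be the component of $\{U<c_j\}$ containing $a_j$. The hypothesis gives $U\ge c_j$ on the circle $|z-a_j|=s_j$, so $\Omega_j\subset D(a_j,s_j)$. The domain $\Omega_j$ is simply connected by the maximum principle, and its Green function with pole $a_j$ is $(c_j-U)/m_j$. Its conformal radius at $a_j$ is therefore $s_j/e$. For $j\notin I$, we define $\Omega_j$ in the same way, with $c_j<0$ so negative that $\Omega_j$ contains no other atom. Components of sublevel sets are nested or disjoint, so the $\Omega_j$ are disjoint.

We have $U<3$ on $\oD(0,7)$, so $c_j<3$ for all $j$. Each component of $\{U<3\}$ contains an atom. Hence this set is connected, and its closure $\{U\le3\}$ is a continuum.

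\medskip\noindent\textit{Step 1: the deformation.}
Define a Lipschitz function $\tau$ by $\tau=c_j-3$ on $\Omega_j$ and $\tau=\min(U-3,0)$ elsewhere. Let $\zeta$ be a local branch of $\sum_im_i\log(z-a_i)$. For $\Re\alpha>0$, the function $\zeta_\alpha:=\zeta+(\alpha-1)\tau$ solves the Beltrami equation with coefficient
\[
\frac{\alpha-1}{\alpha+1}\cdot\frac{\overline{\zeta'}}{\zeta'}\quad\text{on }\{U<3\}\setminus\bigcup_j\Omega_j,\qquad 0\quad\text{elsewhere}.
\]
This coefficient does not depend on the branch. It has compact support and supremum norm less than $1$, and it is holomorphic in $\alpha$. By the Ahlfors--Bers theorem \cite{AB}, the equation has a unique quasiconformal solution $\Psi_\alpha(z)=z+O(1/z)$, and $\Psi_\alpha(z)$ is holomorphic in $\alpha$. The map $\Psi_\alpha$ is conformal on each $\Omega_j$, and $\Psi_1$ is the identity. Since $\zeta_\alpha\circ\Psi_\alpha^{-1}$ is holomorphic, the function
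\[
V_\alpha:=\big(U+(\Re\alpha-1)\tau\big)\circ\Psi_\alpha^{-1}
\]
is harmonic outside the points $b_j:=\Psi_\alpha(a_j)$. It equals $m_j\log|z-b_j|+O(1)$ near $b_j$ and $\log|z|+o(1)$ at infinity. Moreover, $\{V_\alpha\le3\}=\Psi_\alpha(\{U\le3\})$. This set is thus a continuum of capacity $e^3$, whose complement has Green function $V_\alpha-3$. In particular, the Jordan curve $\Gamma:=\{V_\alpha=3+h\}$ has length at most $e^3\mathcal L(h)$.

\medskip\noindent\textit{Step 2: the maximum principle.}
For $j\in I$, the conformal radius of $\Psi_\alpha(\Omega_j)$ at $b_j$ is $\rho_j(\alpha):=|\Psi_\alpha'(a_j)|\,s_j/e$. It is the modulus of a holomorphic function of $\alpha$. It is also bounded by an absolute constant, since a continuum of capacity $e^3$ has diameter at most $4e^3$. Choose $\alpha_0\in(0,1)$ such that $\alpha_0(3-c_j)\le h$ for all $j\in I$. The maximum principle for bounded subharmonic functions on the half-plane $\Re\alpha>\alpha_0$ yields
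\begin{equation}\label{eq.max}
\frac1e\sum_{j\in I}s_j\le\sup_{\Re\alpha=\alpha_0}\ \sum_{j\in I}\rho_j(\alpha).
\end{equation}

\noindent\textit{Step 3: comparison with the Green line.}
Fix $\alpha$ with $\Re\alpha=\alpha_0$, and write $\rho_j=\rho_j(\alpha)$. The function $V_\alpha-m_j\log|z-b_j|$ is subharmonic on $\C$, and its value at $b_j$ is
\[
3+\alpha_0(c_j-3)-m_j\log\rho_j\ge3-h-m_j\log\rho_j.
\]
The maximum of $V_\alpha$ on the circle $|z-b_j|=e^2\rho_j$ is therefore at least $3-h+2m_j\ge3+h$. Thus $\Gamma$ meets $\oD(b_j,e^2\rho_j)$. On the other hand, by Koebe's theorem, the disks $D(b_j,\rho_j/4)\subset\Psi_\alpha(\Omega_j)$ are disjoint, and they are surrounded by $\Gamma$.

Consider the indices with $t\le\rho_j<2t$. For each of them, $\Gamma$ contains an arc of length $t$ inside $D(b_j,16t)$, and these disks have bounded overlap. The corresponding $\rho_j$ thus add up to $O(\mathrm{length}\,\Gamma)$. Since $I$ has at most $1/h$ elements, the radii $\rho_j\le h$ add up to at most $1$. Summing over the dyadic values of $t$, we obtain $\sum_{j\in I}\rho_j\lesssim1+\mathcal L(h)\log(1/h)$. We conclude by \eqref{eq.gamma} and \eqref{eq.max}.
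\end{proof}

\subsection{Estimates on the successive logarithmic derivatives}\label{sec.local}

We first show that a strong and nearly constant field survives $k$ differentiations. The weighted estimates in the proof are those of the abstract Cauchy--Kovalevskaya theorem \cite{Nis}.

\begin{lem}\label{lem.field}
Let $E$ be holomorphic and zero-free on $D(x,5r)$, and set $F:=E'/E$, $a:=F(x)$ and $\lambda:=|a|$. Assume that $|F-a|\le\lambda/4$ on $D(x,5r)$ and that $\lambda r\ge24k$. Then, for $0\le j\le k$, the function $E^{(j)}$ has no zero in $D(x,2r)$, and $F_j:=E^{(j+1)}/E^{(j)}$ satisfies $|F_j-a|\le\lambda/2$ there.
\end{lem}

\begin{proof}
Write $F_j=a(1+f_j)$. The identity $F_{j+1}=F_j+F_j'/F_j$ becomes $f_{j+1}=f_j+g_j/a$, with $g_j:=f_j'/(1+f_j)$. Let $R:=3r$ and $t_j(z):=R-|z-x|-24j/\lambda$. We prove by induction that, on the disk $\{t_j>0\}$, the function $f_j$ is holomorphic and
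\[
|f_j|\le1/2,\qquad |f_j'|\le(Rt_j)^{-1/2}.
\]
On $D(x,R)$, we have $|f_0|\le1/4$ and $|f_0'|\le1/(2R)$. If the claim holds for all $i<j$, then $|g_i|\le2(Rt_i)^{-1/2}$, and Cauchy's estimate on a disk of radius $t_i/2$ gives $|g_i'|\le6R^{-1/2}t_i^{-3/2}$. Where $t_j>0$, we have $t_i=t_j+24(j-i)/\lambda\le R$, so that
\[
\sum_{i<j}t_i^{-1/2}\le\frac\lambda{12}R^{1/2},\qquad\sum_{i<j}t_i^{-3/2}\le\frac\lambda{12}t_j^{-1/2}.
\]
From $f_j=f_0+a^{-1}\sum_{i<j}g_i$, we get $|f_j|\le\frac14+\frac16$ and $|f_j'|\le\frac1{2R}+\frac12(Rt_j)^{-1/2}$, which completes the induction. Finally, $t_k>0$ on $D(x,2r)$, and $E^{(j)}=EF_0\cdots F_{j-1}$.
\end{proof}

We now allow some roots in the disk. Given $P$, $x$ and $r$, let $p$ be the monic factor of $P$ formed with its roots in $D(x,10r)$, and set
\begin{equation}\label{eq.split}
m:=\deg p,\qquad E:=P/p,\qquad F:=E'/E,\qquad\lambda:=|F(x)|.
\end{equation}
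The distance from $v$ to the harmonic functions is measured by
\[
\beta(x,r):=\inf\big\{\langle|v-H|\rangle_{D(x,r)}:H\text{ harmonic on }D(x,r)\big\}.
\]
It is essential that the next bound is linear in $m$, even when $m$ is much smaller than $k$.

\begin{prop}\label{prop.local}
There is an absolute constant $C_1$ with the following property. Let $P$ be $(k,K)$-non-degenerate, $|x|\le5$ and $h\le r\le1$. If $|F-F(x)|\le\lambda/4$ on $D(x,5r)$ and $\lambda r\ge C_1k$, then
\[
\beta(x,r)\lesssim K\,\frac{km}{\lambda r}.
\]
\end{prop}

\begin{proof}
Let $\rho:=C_0k/\lambda$, where the absolute constant $C_0\ge2$ is chosen below, and take $C_1:=\max(24,4C_0)$. Since $\lambda\le n/r$, we have $h^2\le\rho\le r/4$. By Lemma \ref{lem.field}, the functions $p_j:=P^{(j)}/E^{(j)}$, $j\le k$, are holomorphic on $D(x,2r)$, with
\begin{equation}\label{eq.rec}
p_0=p,\qquad p_{j+1}=p_j+p_j'/F_j.
\end{equation}
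The function $H:=\log|E^{(k)}/(k!\,E)|$ is harmonic there, and $v-H=\log|p_k/p|$. As $1\le\lambda/k\le h^{-2}$, we also have $|H|\lesssim k\ell\le Kk$. Leibniz's rule and the bound $|E^{(j-i)}/E^{(j)}|\le(2/\lambda)^i$ give, for $j\le k$,
\begin{equation}\label{eq.major}
|p_j(z)-p(z)|\le\sum_{i\ge1}\frac{\rho^i}{i!}|p^{(i)}(z)|\le\prod_{Z}(\rho+|z-Z|)-|p(z)|,
\end{equation}
where $Z$ ranges over the roots of $p$. Fix $y\in D(x,r)$, and let $\Pi$ and $\theta=\theta(y)$ be attached to $p$, $y$, $\rho$ as in Lemma \ref{lem.poly}. We claim that
\begin{equation}\label{eq.claim}
\langle|v-H|\rangle_{D(y,\rho)}\lesssim K\theta(y).
\end{equation}

If $\theta\le1/20$, every root of $p$ is at distance at least $19\rho$ from $y$. Then \eqref{eq.major} gives $|p_k/p-1|\le e^{2\theta}-1$ on $D(y,\rho)$, and \eqref{eq.claim} follows. If $\theta>k$, then \eqref{eq.claim} follows from the non-degeneracy of $P$ and the bound on $H$.

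Suppose finally that $1/20<\theta\le k$, and set $M_j:=\|p_j\|_{D(y,\rho)}$. By \eqref{eq.major} and Lemma \ref{lem.poly}, we have $|p_j|\le\Pi e^{5\theta}$ on $D(y,4\rho)$ and $M_0\ge\Pi e^{-C\theta}$. As long as $M_j\ge M_0e^{-\theta}$, Lemma \ref{lem.holo} gives $\|p_j'\|_{D(y,\rho)}\le C_2\theta M_j/\rho$, with $C_2\ge1$ absolute. Choosing $C_0:=4C_2$, we deduce from \eqref{eq.rec} that
\[
M_{j+1}\ge M_j\Big(1-\frac{2C_2\theta}{\lambda\rho}\Big)=M_j\Big(1-\frac{\theta}{2k}\Big)\ge M_je^{-\theta/k}.
\]
By induction, $M_k\ge M_0e^{-\theta}$. Lemmas \ref{lem.holo} and \ref{lem.poly} now show that $\log|p_k|$ and $\log|p|$ are both within $O(\theta)$ of $\log\Pi$ in mean on $D(y,\rho)$. This proves \eqref{eq.claim}.

It remains to average \eqref{eq.claim} over $y\in D(x,r)$, noting that $\langle\theta\rangle_{D(x,r)}\lesssim m\rho/r$.
\end{proof}

\subsection{Proof in the deterministic case}\label{sec.det}

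We prove Theorem \ref{thm.det}. Let $J:=\lceil10/\eps\rceil$ and $L:=\lfloor h^{-1/J}\rfloor$. We take $h$ so small that $L\ge\ell^3$ and that $L$ exceeds the absolute constants met below. The scales are $r_j:=L^{-j}$ for $0\le j\le J$, so that $h\le r_J\lesssim h$.

A \textit{cell} of generation $j$ is a pair $Q=(x,r)$ with $r=r_j$ and $x\in r\mathbb Z^2\cap[-3,3]^2$. We attach to it the quantities $m$, $F$, $\lambda$ of \eqref{eq.split}. For $j\ge1$, its \textit{parent} is a cell $\widehat Q=(\widehat x,R)$ of generation $j-1$ with $\widehat x$ nearest to $x$, chosen once and for all. We denote the quantities of the parent by $\widehat m$, $\widehat F$, $\widehat\lambda$. A cell has $O(L^2)$ children, and
\begin{equation}\label{eq.parent}
D(x,10r)\subset D(\widehat x,R),\qquad |F-\widehat F|\le\frac{\widehat m}{5r}\quad\text{on }D(x,5r).
\end{equation}
We sort the cells into four types. A cell is
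\begin{itemize}
\item \textit{terminal} if $m\le k$ and $|F|\le L^2k/r$ on $D(x,r)$;
\item \textit{balanced} if $m>k$ and $|F|\le L^2m/r$ on some disk $D(y,r/L)$ with $y\in D(x,r)$.
\end{itemize}
Every other cell satisfies
\begin{equation}\label{eq.strong}
\|F\|_{D(x,r)}>L^2\max(m,k)/r,
\end{equation}
and we call it \textit{regular} if $|F-F(x)|\le\lambda/4$ on $D(x,5r)$, and \textit{singular} otherwise. For a regular cell, $\lambda r\ge\frac12L^2\max(m,k)$. By \eqref{eq.parent}, it follows that
\begin{equation}\label{eq.child}
\lambda\ge\widehat\lambda/2\quad\text{whenever the parent $\widehat Q$ is regular.}
\end{equation}
A cell is \textit{active} if none of its strict ancestors is terminal. Among the active cells of generation $j$, let $\mathcal B_j$ be the sum of $r$ over the balanced ones, $\mathcal S_j$ the sum of $r$ over the singular ones, and $\mathcal R_j$ the sum of $m/\lambda$ over the regular ones.

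\begin{lem}\label{lem.count}
For all $0\le j\le J$, we have $\mathcal B_j+\mathcal S_j+\mathcal R_j\lesssim L^5h^{-\gamma-\eps}$.
\end{lem}

\begin{proof}
\textit{Balanced cells.} Split the balanced cells of generation $j$ into $O(\ell)$ families. In each family, the centers lie in one coset of $30r\mathbb Z^2$ and $m$ lies in one dyadic interval $[M,2M)$. For every cell of a given family, move all the roots in $D(x,10r)$ to the point $y$ of the definition, and leave the other roots in place. On $D(y,r/L)$, the field of the new configuration without the atom at $y$ differs from $F$ by at most
\[
C\sum_{x'\ne x}\frac{Mr}{|x-x'|^2}\lesssim\frac{M\ell}{r},
\]
where $x'$ ranges over the centers of the family. This field is thus $O(L^2m/r)$. After dividing all the masses by $n$, Proposition \ref{prop.packing} applies to the atoms $y$, with radii $r/(CL^2)$. Summing over the families, we find $\mathcal B_j\lesssim L^3h^{-\gamma-\eps}$.

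\medskip\noindent\textit{Singular cells.} Let $Q$ be an active singular cell whose parent is not balanced. The parent satisfies \eqref{eq.strong}, while $|\widehat F|\le n/R$ on $D(\widehat x,4R)$. The third point of Lemma \ref{lem.holo} provides $O(\ell)$ zeros $w_i$ of $\widehat F$ such that
\[
|\widehat F'/\widehat F|\le\frac{C\ell}R+\sum_i\frac1{|z-w_i|}\quad\text{on }D(\widehat x,R).
\]
Suppose that all the $w_i$ are at distance at least $C_3\ell r$ from $x$, with $C_3$ a large absolute constant. Then $|\widehat F/\widehat F(x)-1|\le1/100$ on $D(x,5r)$, and there are two cases.
\begin{itemize}
\item If $|\widehat F(x)|\ge10\widehat m/r$, then \eqref{eq.parent} gives $|F-F(x)|\le\lambda/4$ on $D(x,5r)$, so $Q$ is not singular.
\item Otherwise, $|\widehat F|\le11\widehat m/r\le L^2\widehat m/R$ on $D(x,R/L)$. As the parent is not balanced, $\widehat m\le k$. Then $m\le k$ and $|F|\le12k/r$ on $D(x,r)$, so $Q$ is terminal.
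\end{itemize}
Both cases are contradictory. Hence $x$ is within $C_3\ell r$ of some $w_i$, which leaves $O(\ell^3)$ possible children for each parent. This $w_i$ lies in $D(\widehat x,R)$, so the parent is not regular and must be singular. Adding the children of balanced cells, we obtain
\[
\mathcal S_j\lesssim\frac{\ell^3}L\,\mathcal S_{j-1}+L\,\mathcal B_{j-1}.
\]
Since $\mathcal S_0\lesssim1$, $\ell^3\le L$ and $J$ is fixed, this yields $\mathcal S_j\lesssim L^4h^{-\gamma-\eps}$.

\medskip\noindent\textit{Regular cells.} The numbers $m$ of the children of a cell add up to $O(\widehat m)$, and $m/\lambda\le r$ for every regular cell. By \eqref{eq.child},
\[
\mathcal R_j\lesssim\mathcal R_{j-1}+L(\mathcal B_{j-1}+\mathcal S_{j-1}).
\]
As $\mathcal R_0\lesssim1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.det}]
Let $\sigma:=\Delta v/(2\pi)=(n-k)\mu_{P^{(k)}}-n\mu_P$. Let $\varphi$ be $1$-Lipschitz with $\varphi(0)=0$. Then
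\begin{equation}\label{eq.dual}
\Big|\int\varphi\,d\mu_{P^{(k)}}-\int\varphi\,d\mu_P\Big|\le\frac{|\sigma(\varphi)|}n+h.
\end{equation}
Only the values on $\oD$ matter, so after multiplying by a cutoff we may assume that $\varphi$ is $O(1)$-Lipschitz and supported in $D(0,2)$.

Let $\varphi_j$ be the convolution of $\varphi$ with a smooth probability density supported in $D(0,r_j)$, obtained by scaling a fixed one, and set $\varphi_{-1}:=0$. We have $|\sigma(\varphi-\varphi_J)|\lesssim nr_J\lesssim k$. Split each difference $\varphi_j-\varphi_{j-1}$ with a smooth partition of unity at scale $r_j$. This gives $\varphi_J=\sum_Qg_Q$, where $g_Q$ is compactly supported in $D(x,r)$, with $|g_Q|\lesssim Lr$ and $|\Delta g_Q|\lesssim L/r$. For any harmonic function $H$, we have $2\pi\sigma(g_Q)=\int(v-H)\Delta g_Q$. Therefore
\begin{equation}\label{eq.piece}
|\sigma(g_Q)|\lesssim Lr\,\min\big(\beta(x,r),\,|\sigma|(D(x,r))\big).
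\end{equation}
Non-degeneracy gives $\beta(x,r)\le Kk$ for all cells, and Proposition \ref{prop.local} applies to the regular ones. The active cells which are not terminal thus contribute at most
\[
CLKk\sum_j(\mathcal B_j+\mathcal S_j+\mathcal R_j).
\]

Each remaining cell is an active terminal cell $Q=(x,r)$ or a descendant of one. In each generation, the disks of the descendants of $Q$ lie in $D(x,r)$ and have bounded overlap. By \eqref{eq.piece}, the cell $Q$ and its descendants contribute $O(Lr\,|\sigma|(D(x,r)))$. Testing $\sigma$ against a bump function equal to $1$ on $D(x,r)$ and supported in $D(x,2r)$, we see that
\[
|\sigma|(D(x,r))\lesssim m+\beta(x,2r)\lesssim Kk.
\]
Hence the terminal cells of generation $0$ contribute $O(LKk)$, and the terminal children of a balanced or singular cell contribute $O(L^2KkR)$ altogether. If the parent is regular, Proposition \ref{prop.local} gives the better bound
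\[
m+\beta(x,2r)\lesssim\widehat m+L^2\beta(\widehat x,R)\lesssim K\widehat m.
\]
In this case we also have $r\le2L^2k/\widehat\lambda$, by \eqref{eq.child} and the definition of a terminal cell. The terminal children of a regular cell thus contribute $O(L^5Kk\,\widehat m/\widehat\lambda)$ altogether. By Lemma \ref{lem.count},
\[
|\sigma(\varphi)|\lesssim Kk\,L^{10}h^{-\gamma-\eps}\le Kk\,h^{-\gamma-2\eps}.
\]
Together with \eqref{eq.dual}, this proves the theorem, since $\eps$ is arbitrary.
\end{proof}

\subsection{An anti-concentration estimate and the random case}\label{sec.anti}

We now show that $P_n$ is non-degenerate, uniformly in $\mu$. As in \cite{Zhu}, we use that a very small $k$-th derivative brings $P$ close to a polynomial of degree less than $k$, and we argue differently according to whether the roots are spread out or not. In \cite{Zhu} this alternative concerns the capacity of the sets carrying $\mu$. Here it is applied to the sample itself, through its Fekete points, which makes it quantitative.

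Let $q\ge k+\log n$ be an integer. We set
\[
d:=100q,\qquad\delta:=h^{12},\qquad\eta:=e^{-Bq\ell},\qquad\mathcal G:=\delta\mathbb Z^2\cap D(0,8),
\]
where $B$ is a large absolute constant. The constants $C$ in Lemmas \ref{lem.cluster} and \ref{lem.spread} do not depend on $B$. Note that $\#\mathcal G\le300n^{24}$. We say that $P$ is \textit{flat} at $z_0\in\mathcal G$ if there is a polynomial $T$ of degree less than $k$ such that
\[
\|P-T\|_b\le\eta^3\|P\|_b,\qquad\text{where }b:=D(z_0,\delta).
\]
We will use that every polynomial $g$ of degree at most $2d$ satisfies
\begin{equation}\label{eq.growth}
\|g\|_{\oD(0,10)}\le(40/\delta)^{2d}\|g\|_{D(z_0,\delta/2)}\le e^{Cq\ell}\|g\|_{D(z_0,\delta/2)}.
\end{equation}

\begin{lem}\label{lem.flat}
Let $P$ have degree $n$ and its roots in $\oD$. If $P$ is flat at no point of $\mathcal G$, then it is $(k,K)$-non-degenerate with $K\lesssim q\ell/k$.
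\end{lem}

\begin{proof}
For $z_0\in\mathcal G$, let $\Pi$ and $\theta(z_0)$ be attached to the monic polynomial $P$, the point $z_0$ and the radius $\delta$ as in Lemma \ref{lem.poly}. Suppose first that $\theta(z_0)\le k$. By Cauchy's estimate, $|P^{(k)}/k!|\le\delta^{-k}\Pi e^{5k}$ on $D(z_0,4\delta)$. As $P$ is not flat, Taylor's formula gives $\|P^{(k)}/k!\|_b\ge\eta^3\|P\|_b\ge\eta^3\Pi e^{-Ck}$. Lemmas \ref{lem.holo} and \ref{lem.poly} then yield $\langle|v|\rangle_b\lesssim q\ell$.

Since $\sum_{z_0\in\mathcal G}\delta^2\theta(z_0)\lesssim n\delta$, the disks $b$ with $\theta(z_0)>k$ have total area $O(h^{11})$. The function $v$ is the sum of $\log\binom nk$ and of at most $2n$ terms $\pm\log|z-a|$ with $a\in\oD$, so its norm in $L^2(D(0,9))$ is $O(n)$. The integral of $|v|$ over these disks is thus $O(nh^{11/2})=O(kh^4)$. We conclude by covering any disk of radius at least $h^2$ with the disks $b$ that meet it.
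\end{proof}

The next two lemmas handle the two sides of the alternative.

\begin{lem}\label{lem.cluster}
Let $P$ have degree $n$ and roots $Z_1,\dots,Z_n\in\oD$. Suppose that there is a monic polynomial $\Lambda$ of degree at most $d$, with roots in $\oD$, such that $|\Lambda(Z_i)|\le\eta$ for all $i$. Then $P$ is flat at no point of $\mathcal G$.
\end{lem}

\begin{proof}
The polynomial $A(z):=\sum_i(\Lambda(z)-\Lambda(Z_i))/(z-Z_i)$ has degree less than $d$, and
\begin{equation}\label{eq.pade}
P'\Lambda-AP=\sum_i\Lambda(Z_i)\frac{P}{z-Z_i}.
\end{equation}
Suppose that $P$ is flat at $z_0$, and normalize it by $\|P\|_b=1$. On $D(z_0,\delta/2)$, the maximum principle gives $|P/(z-Z_i)|\le4/\delta$. We also have there $|P'-T'|\le2\eta^3/\delta$ and $|\Lambda|+|A|\le e^{Cq}$, since $n\le e^q$. From \eqref{eq.pade} and \eqref{eq.growth}, we deduce that $|T'\Lambda-AT|\le\eta e^{Cq\ell}$ on $\oD(0,10)$.

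Now let $z$ maximize $|T|$ on the circle $|z|=10$. Then $|T(z)|\ge1/2$, and $|T'(z)|\le k|T(z)|/10$ by Bernstein's inequality. Moreover, $|\Lambda(z)|\ge1$ and $|P'(z)/P(z)|\ge n/11$, so \eqref{eq.pade} gives $|A(z)/\Lambda(z)|\ge n/11-n\eta$. Hence
\[
|T'\Lambda-AT|(z)\ge\frac12\Big(\frac n{11}-n\eta-\frac k{10}\Big)\ge1,
\]
which is a contradiction for $B$ large.
\end{proof}

\begin{lem}\label{lem.spread}
Let $y_1,\dots,y_d\in\oD$ satisfy $\prod_{j\ne i}|y_i-y_j|\ge\eta$ for all $i$. For $I\subset\{1,\dots,d\}$, set $p_I(z):=\prod_{i\in I}(z-y_i)$. Let $E$ be a nonzero polynomial and $z_0\in\mathcal G$. Among the sets $I$ of a given cardinality, at most $e^{10q}$ are such that $Ep_I$ is flat at $z_0$.
\end{lem}

\begin{proof}
Let $I$ and $I'$ be two such sets, with approximating polynomials $T$ and $T'$ (in this proof, the prime is not a derivative). Up to exchanging them and scaling $E$, we have $\|Ep_{I'}\|_b\le\|Ep_I\|_b=1$. The polynomial
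\[
p_{I'}T-p_IT'=p_{I'}(T-Ep_I)-p_I(T'-Ep_{I'})
\]
has degree at most $2d$ and is bounded by $\eta^3e^{Cq}$ on $b$. By \eqref{eq.growth}, it is bounded by $\eta^3e^{Cq\ell}$ on $\oD$. Every subproduct of $\prod_{j\ne i}|y_i-y_j|$ is at least $2^{-d}\eta$. Evaluating at $y_i$, we thus find $|T(y_i)|\le\eta^2e^{Cq\ell}$ for all $i\in I\setminus I'$.

If there were $k$ such indices, Lagrange interpolation would give $\|T\|_b\le\eta e^{Cq\ell}$. This is impossible for $B$ large, because $\|T\|_b\ge1/2$. The symmetric difference of $I$ and $I'$ therefore has fewer than $2k$ elements, and the number of sets is at most $\sum_{i\le2q}\binom di\le(50e)^{2q}\le e^{10q}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Take $q:=k+\lceil\log n\rceil$. Since $\log n=\ell+\log k$, we have $q\lesssim k\ell$, and so $d\le n$ for $h$ small. The polynomial $P_n$ has the same law as the polynomial $P$ whose roots are obtained by choosing uniformly $n$ of the $2n$ variables $Z_1,\dots,Z_{2n}$. We condition on these $2n$ variables.

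If they take fewer than $d$ distinct values, Lemma \ref{lem.cluster} applies to every choice. Otherwise, let $y_1,\dots,y_d$ be $d$ of them which maximize $\prod_{i<j}|y_i-y_j|$. For each $i$, the modulus of $\Lambda_i(z):=\prod_{j\ne i}(z-y_j)$ on the $2n$ points is then largest at $y_i$. If $|\Lambda_i(y_i)|<\eta$ for some $i$, Lemma \ref{lem.cluster} applies again to every choice.

In the remaining case, Lemma \ref{lem.spread} applies. There are at most $2^{2n-d}$ ways to choose the roots outside the $d$ selected variables. Each way determines $E$ and the cardinality of $I$ in the factorization $P=Ep_I$. The probability that $P$ is flat at a given point is thus at most
\[
2^{2n-d}e^{10q}\binom{2n}n^{-1}\le(2n+1)\,2^{-100q}e^{10q}\le e^{-50q}.
\]
In all cases, $P$ is flat at no point of $\mathcal G$, except with probability at most $300n^{24}e^{-50q}\le n^{-3}e^{-k}$. By Lemma \ref{lem.flat}, it is then $(k,K)$-non-degenerate with $K\lesssim\ell^2$, and Theorem \ref{thm.det} gives the announced bound. The almost sure statement follows from the Borel--Cantelli lemma.
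\end{proof}

\subsection{Optimality of the exponent}\label{sec.opt}

We begin with a converse of Proposition \ref{prop.packing}.

\begin{lem}\label{lem.faber}
For every $\eps>0$, there are arbitrarily large $N$ and disjoint disks $D(a_j,R_j)\subset D(0,1/2)$, $1\le j\le N$, such that $\sum_jR_j\ge N^{\gamma-\eps}$ and, with $C$ absolute,
\[
\Big|\sum_{i\ne j}\frac1{z-a_i}\Big|\le\frac C{R_j}\quad\text{on }D(a_j,R_j/2).
\]
\end{lem}

\begin{proof}
Let $f\in\Sigma$ with $b_0=0$, and let $\Phi$ be its Faber polynomial of degree $N$. We have $\Phi(f(w))=w^N+\sum_{l\ge1}c_lw^{-l}$, and Grunsky's inequality gives $\sum_ll|c_l|^2\le N$, see \cite[Chapter 3]{Pom}. Hence
\[
|\Phi(f(w))-w^N|^2\le N\log\frac1{1-|w|^{-2}}.
\]
Set $w_j:=N^{1/N}e^{2\pi ij/N}$ and $z_j(u):=f(w_je^{u/N})$ for $|u|<1$. For $N$ large, the maps $z_j$ are univalent and have disjoint images, which lie in $D(0,3)$ because $|f(w)|\le2|w|$. Uniformly in $f$, $j$ and $u$,
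\[
N^{-1}\big(\Phi(z_j(u))-N\big)=e^u-1+O\big(\sqrt{N^{-1}\log N}\big).
\]
The left-hand side is therefore univalent on $D(0,1/2)$, and it vanishes at a point $u_j\in D(0,1/4)$. The points $a_j:=z_j(u_j)$ are the $N$ roots of $\Phi-N$. By Koebe's theorems, $z_j(D(0,1/2))$ contains a disk $D(a_j,R_j)$ with $R_j\asymp|f'(w_j)|/N$. As $\Phi-N$ is univalent on this disk, the distortion theorem bounds $\Phi'/(\Phi-N)-1/(z-a_j)$ by $C/R_j$ on $D(a_j,R_j/2)$. The same theorem gives
\[
\sum_jR_j\asymp\int_0^{2\pi}|f'(N^{1/N}e^{i\vartheta})|\,d\vartheta.
\]
By \eqref{eq.gamma}, there are arbitrarily small $s$ for which some $f$ maps $\{|w|=e^s\}$ onto a curve of length at least $s^{-\gamma+\eps/2}$. Let $N\ge3$ be the smallest integer with $N^{-1}\log N\le s$. The integral means of $|f'|$ increase as the radius decreases, so $\sum_jR_j\gtrsim(N/\log N)^{\gamma-\eps/2}$. It remains to divide the whole configuration by $6$.
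\end{proof}

\begin{lem}\label{lem.lower}
Let $P$ have degree $n$, and let $a_j$ be roots of $P$ with multiplicities $N_j\in[3000k,n/2]$. Suppose that $|P'/P-N_j/(z-a_j)|\le N_j/s_j$ on disjoint disks $D(a_j,s_j)$. Then
\[
\W(\mu_P,\mu_{P^{(k)}})\ge\frac k{40n}\sum_js_j.
\]
\end{lem}

\begin{proof}
Let $|x-a_j|=s_j/20$ and $r:=s_j/2000$. The function $E=P$ satisfies the hypotheses of Lemma \ref{lem.field} on $D(x,5r)$, with $19\le\lambda s_j/N_j\le21$. Hence, for $0\le i<k$,
\[
\Big|\frac{P^{(i+1)}(x)}{P^{(i)}(x)}-\frac{N_j}{x-a_j}\Big|\le\frac{12N_j}{s_j}<\frac{N_j}{|x-a_j|}.
\]
By the argument principle, each differentiation removes exactly one zero from $D(a_j,s_j/20)$. Thus $P^{(k)}$ has $N_j-k$ zeros in this disk. Testing against $\varphi(z):=\sum_j(s_j/20-|z-a_j|)_+$, we obtain
\[
\W(\mu_P,\mu_{P^{(k)}})\ge\sum_j\frac{s_j}{20}\Big(\frac{N_j}n-\frac{N_j-k}{n-k}\Big)\ge\frac k{40n}\sum_js_j.\qedhere
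\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.opt}]
Take the configuration of Lemma \ref{lem.faber}, with $\eps/2$ in place of $\eps$ and $N$ large.

For the first point, let $\mu$ be uniform on $\{a_1,\dots,a_N\}$, and set $t:=1/(6000N)$ and $k:=\lfloor tn\rfloor$. Let $N_j$ be the multiplicity of $a_j$ in $P_n$, and consider the event
\[
\sum_j|N_j-n/N|\le\frac n{2N}.
\]
The left-hand side has expectation at most $\sqrt{nN}$, so the event has probability at least $1/2$ when $n\ge t^{-3}$. By the law of large numbers, it holds almost surely for $n$ large. On this event, $3000k\le N_j\le n/2$, and
\[
\Big|\frac{P_n'}{P_n}-\frac{N_j}{z-a_j}\Big|\le\frac nN\cdot\frac{C+1}{R_j}\quad\text{on }D(a_j,R_j/2).
\]
Lemma \ref{lem.lower} applies with $s_j\asymp R_j$ and gives $\W(\mu_n,\nu_{n,k})\gtrsim tN^{\gamma-\eps/2}$. This exceeds $t^{1-\gamma+\eps}$ for $N$ large.

For the second point, let $q:=k+\lceil2\log N\rceil$ and $d:=100q$, and let $y_1,\dots,y_d$ be the $d$-th roots of unity, for which $\prod_{j\ne i}|y_i-y_j|=d$. For a set $I$ of cardinality $d/2$, consider
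\[
P(z):=p_I(z)\prod_{j=1}^N(z-a_j)^{3000q}.
\]
Its degree is $n=(3000N+50)q\le N^2$, so $q\ge k+\log n$. Since $300n^{24}e^{10q}<\binom d{d/2}$, Lemma \ref{lem.spread} provides a set $I$ for which $P$ is flat at no point of $\mathcal G$. By Lemma \ref{lem.flat}, $P$ is $(k,K)$-non-degenerate with $K=O(\log^2n)$. As $|p_I'/p_I|\le d$ on $D(0,1/2)$, Lemma \ref{lem.lower} applies again with $s_j\asymp R_j$. It gives $\W(\mu_P,\mu_{P^{(k)}})\gtrsim N^{\gamma-\eps/2}/n$, which exceeds $n^{\gamma-1-\eps}$ for $N$ large.
\end{proof}

\medskip\noindent
We end with three comments on the scope of these results.
\begin{enumerate}
\item The proof of Theorem \ref{thm.main} only uses the exchangeability of $Z_1,\dots,Z_{2n}$. The same probability bound therefore holds when the roots are a uniformly chosen half of any $2n$ points of $\oD$.
\item For independent roots, the examples of Theorem \ref{thm.opt} have $k$ at least of order $n^{2/3}$. For fixed $k$, the exponent is optimal in Theorem \ref{thm.det}, but we have not shown that independent roots attain it. The sampling fluctuations of the field might improve it in that range.
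\item Laws with unbounded support are not treated here. For the Wasserstein distance, the rate should then also depend on the tails of $\mu$, as discussed in \cite{OW}.
\end{enumerate}

{\small
\begin{thebibliography}{BIPS26}
\bibitem[AB60]{AB} L. Ahlfors and L. Bers. Riemann's mapping theorem for variable metrics. \textit{Ann. of Math.} 72, 1960.
\bibitem[AMP24]{AMP} J. Angst, D. Malicet and G. Poly. Almost sure behavior of the critical points of random polynomials. \textit{Bull. Lond. Math. Soc.} 56, 2024.
\bibitem[ANP26]{ANP} J. Angst, O. Nguyen and G. Poly. Convergence of higher derivatives of random polynomials with independent roots. arXiv:2601.01212.
\bibitem[BH88]{BH} B. Branner and J. H. Hubbard. The iteration of cubic polynomials, Part I. \textit{Acta Math.} 160, 1988.
\bibitem[BIPS26]{BIPS} I. Binder, O. Ivrii, I. Prause and S. Smirnov. Brennan's conjecture and the universal integral means spectrum. arXiv:2610.23853.
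\bibitem[BLR22]{BLR} S.-S. Byun, J. Lee and T. R. Reddy. Zeros of random polynomials and their higher derivatives. \textit{Trans. Amer. Math. Soc.} 375, 2022.
\bibitem[BMS03]{BMS} I. Binder, N. Makarov and S. Smirnov. Harmonic measure and polynomial Julia sets. \textit{Duke Math. J.} 117, 2003.
\bibitem[BS05]{BS05} D. Beliaev and S. Smirnov. On Littlewood's constants. \textit{Bull. Lond. Math. Soc.} 37, 2005.
\bibitem[BS10]{BS10} D. Beliaev and S. Smirnov. Random conformal snowflakes. \textit{Ann. of Math.} 172, 2010.
\bibitem[CJ92]{CJ} L. Carleson and P. W. Jones. On coefficient problems for univalent functions and conformal dimension. \textit{Duke Math. J.} 66, 1992.
\bibitem[HS05]{HS} H. Hedenmalm and S. Shimorin. Weighted Bergman spaces and the integral means spectrum of conformal mappings. \textit{Duke Math. J.} 127, 2005.
\bibitem[Jal26]{Jal} J. Jalowy. Heat flow and repeated differentiation of polynomials with i.i.d. roots. arXiv:2609.24867.
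\bibitem[Kab15]{Kab} Z. Kabluchko. Critical points of random polynomials with independent identically distributed roots. \textit{Proc. Amer. Math. Soc.} 143, 2015.
\bibitem[Mak99]{Mak} N. G. Makarov. Fine structure of harmonic measure. \textit{St. Petersburg Math. J.} 10, 1999.
\bibitem[MV24a]{MV1} M. Michelen and X.-T. Vu. Zeros of a growing number of derivatives of random polynomials with independent roots. \textit{Proc. Amer. Math. Soc.} 152, 2024.
\bibitem[MV24b]{MV2} M. Michelen and X.-T. Vu. Almost sure behavior of the zeros of iterated derivatives of random polynomials. \textit{Electron. Commun. Probab.} 29, 2024.
\bibitem[Nis77]{Nis} T. Nishida. A note on a theorem of Nirenberg. \textit{J. Differential Geom.} 12, 1977.
\bibitem[O'R26]{OR} S. O'Rourke. Repeated differentiation of random polynomials with i.i.d. rotationally invariant roots. arXiv:2609.23909.
\bibitem[OW20]{OW} S. O'Rourke and N. Williams. On the local pairing behavior of critical points and roots of random polynomials. \textit{Electron. J. Probab.} 25, 2020.
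\bibitem[Pom75]{Pom} Ch. Pommerenke. \textit{Univalent functions}. Vandenhoeck \& Ruprecht, 1975.
\bibitem[PR13]{PR} R. Pemantle and I. Rivin. The distribution of zeros of the derivative of a random polynomial. In \textit{Advances in Combinatorics}, Springer, 2013.
\bibitem[Tit86]{Tit} E. C. Titchmarsh. \textit{The theory of the Riemann zeta-function}. Second edition, Oxford, 1986.
\bibitem[Zhu26]{Zhu} H. Zhu. Convergence for small-order derivatives of random polynomials with independent roots. arXiv:2609.15984.
\end{thebibliography}
}
\end{document}
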